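# Multiple Access with Additive State and Asymmetric Noisy State Information: Exact and Constant-Gap Capacity Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user vector multiple-access channel (MAC) with an additive stationary state. Each encoder and the decoder has its own noisy channel state information (CSI). The three observations may be arbitrarily correlated and may have memory. Each encoder receives its observation with its own delay, with look-ahead, or non-causally. To every such system we associate a pentagon whose sum-rate constraint is an infimum over relative time shifts of the encoders.

For linear systems over a finite field, this pentagon is the capacity region. For Gaussian systems with memoryless or Gauss–Markov states, it is the capacity region to within a gap that depends only on the number of transmit antennas and the dimension of the Markov state. For general stationary ergodic Gaussian states, the gap grows at most as the square root of the sum-rate constraint. With memoryless states, Shannon strategies attain even the non-causal capacity region, exactly in the linear case and to within a constant in the Gaussian case. The results extend to degraded message sets. With three encoders the corresponding sum-rate bound is no longer tight.

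## I. Introduction and Literature Review

For a single user and a memoryless state, the capacity was found by Shannon [1] for causal CSI and by Gel'fand and Pinsker [2] for non-causal CSI. Costa [3] showed that an additive Gaussian state known non-causally costs nothing. Erez, Shamai and Zamir [4] showed with lattice strategies that causal knowledge costs only a bounded number of bits.

Much less is known for two encoders with different information. Das and Narayan [5] give multi-letter expressions. Jafar [6] finds the sum-rate capacity for independent causal observations. Como and Yüksel [7] find the capacity region when the decoder knows what both encoders observe, and [8] treats delayed Markov states known to the decoder. Şen, Alajaji, Yüksel and Como [9] consider noisy observations that are hidden from the decoder. When these are conditionally independent given the decoder's CSI, they prove that Shannon strategies attain the sum-rate capacity. They leave open the full causal region, its non-causal counterpart, and two cooperative problems. One known obstacle is that describing past states to the decoder can enlarge the region [10], [11].

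The works closest to ours concern additive states. Philosof, Zamir, Erez and Khisti [12] introduced lattice strategies for the scalar Gaussian MAC with strong interferences, including correlated ones in the limit of infinite variance. Wang [13] found the capacity region of the scalar Gaussian MAC to within a bounded gap, for independent white interferences each known non-causally to one encoder. He also solved the associated binary expansion model exactly. Khina, Kochman and Erez [14] found the high-SNR region of the multiple-antenna channel with arbitrarily strong interferences and channel matrices of full row rank. Bounds and partial capacity results for one informed encoder appear in [15], and achievable rates for imperfect observations appear in [16]. We know of no earlier exact or approximate characterization that allows general correlation among the observations, general channel matrices, memory and delays.

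### A. Main Contributions and Connections with the Literature

Our results for two encoders and additive states are as follows.

1. We determine the capacity region of every finite-field linear system with a stationary state and arbitrary delays (Theorem II.1).
2. We approximate the capacity region of every Gaussian system (Theorem III.1). For memoryless and Gauss–Markov states, the gap is independent of the channel matrices, all covariances, the delays, the number of receive antennas and the dimension of the CSI.
3. For memoryless states, we show that strategies using only the current CSI achieve these results, even against non-causal codes (Corollary III.1).
4. We give the corresponding regions for the cooperative MAC (Theorem IV.1).

For these two classes of channels, this answers the four questions left open in [9], exactly over finite fields and approximately over the reals. We do not assume conditional independence of the observations or a memoryless state. Since a decoder with complete CSI can subtract an additive state, the case of interest is noisy or absent CSI at the decoder.

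We do not solve the problem for arbitrary finite-alphabet channels. Our Gaussian constants are large and not optimized. In their special cases, [12]–[14] are sharper and also cover more than two users.

### B. The Coding Approach

The converse merges the two input sequences into one ordered list and bounds the contribution of each input given those before it. The encoders do not communicate, so the list need not follow physical time, and every relative shift gives a bound. This extends the successive removal of states in [13].

The direct part shows that the best shift is tight. We cut the sum rate into layers. In each layer the decoder forms a statistic that splits into one term controlled by each encoder. A shared layer couples encoder $a$ at time $t$ with encoder $b$ at time $t+\delta$, and different layers may need different values of $\delta$.

Decoding a sum through a common homomorphism goes back to Körner and Marton [17] and, for this channel, to [12]. Layering is used in [13], and quantization at the noise level in [18]. Our collision estimate is a version of the leftover hash argument [19].

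Sections II, III and IV treat the linear, Gaussian and cooperative problems. Section V gives examples, and Section VI concludes. We write $v_{[n]}=(v_1,\dots,v_n)$, $x^+=\max\{x,0\}$ and $\mathbb T=\mathbb R/\mathbb Z$. Mutual information with an infinite family of variables means the supremum over its finite subfamilies.

## II. Asymmetric Noisy CSI with Memory and Delays: Linear Channels

Encoders $a$ and $b$ hold independent uniform messages $W_a$ and $W_b$. The channel is
$$Y_t=H_aX^a_t+H_bX^b_t+S_t+Z_t. \tag{1}$$
The input $X^l_t$ has $m_l\ge1$ components, and $m:=m_a+m_b$. The observations of the two encoders and the decoder are finite-dimensional vectors $S^a_t$, $S^b_t$ and $S^r_t$. The state process $\{(S_t,S^a_t,S^b_t,S^r_t)\}_{t\in\mathbb Z}$ is stationary and independent of the messages. We consider two models.

- **Linear model.** All vectors and matrices are over $\mathbb F_q$, and $Z_t=0$. Every finite segment of the state process is uniformly distributed on a linear subspace. Logarithms are to base $q$.
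- **Gaussian model.** All vectors and matrices are real. The state process is zero-mean, jointly Gaussian and ergodic. The noise $Z_t\sim\mathcal N(0,I)$ is i.i.d. and independent of the states and messages. The inputs satisfy $\frac1n\sum_t\mathbb E\|X^l_t\|^2\le m_l$, with the actual powers absorbed in $H_l$. Logarithms are natural.

Each encoder has a delay $d_l\in\mathbb Z\cup\{-\infty\}$. The value $0$ means causal CSI, a negative value means look-ahead, and $-\infty$ means non-causal CSI.

**Definition II.1.** In a code of length $n$, the input $X^l_t$ is a function of $W_l$ and $\{S^l_s:1\le s\le\min(n,t-d_l)\}$. The decoder estimates both messages from $(Y_{[n]},S^r_{[n]})$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

Our rate expressions refer to a *reference system*. Its inputs $\bar X^l_t$, $t\in\mathbb Z$, are mutually independent and independent of the states and noise. They are uniform in the linear model and $\mathcal N(0,I)$ in the Gaussian model. Let $\bar Y_t$ be the output of (1) for these inputs, and put
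$$\mathcal D=\{\bar Y_s,S^r_s:s\in\mathbb Z\},\qquad \mathcal P^l_t=\{\bar X^l_s:s<t\}\cup\{S^l_s:s\le t-d_l\},\qquad \mathcal Q^l_t=\mathcal P^l_t\cup\{\bar X^l_t\}.$$
Thus $\mathcal P^l_t$ and $\mathcal Q^l_t$ are what encoder $l$ knows just before and just after transmitting at time $t$. Set $\mathcal Q^l_{-\infty}=\emptyset$ and $\mathcal Q^l_\infty=\bigcup_t\mathcal Q^l_t$.

**Definition II.2.** For $\delta\in\mathbb Z\cup\{\pm\infty\}$, let
$$A(\delta)=I(\bar X^a_0;\mathcal D,\mathcal P^a_0,\mathcal Q^b_\delta),\qquad B(\delta)=I(\bar X^b_0;\mathcal D,\mathcal P^b_0,\mathcal Q^a_\delta),$$
$$\Gamma=\inf_{\delta\in\mathbb Z\cup\{\pm\infty\}}\big[A(\delta)+B(-\delta-1)\big]. \tag{2}$$
The region $\mathcal R$ consists of the nonnegative pairs satisfying
$$R_a\le A(\infty),\qquad R_b\le B(\infty),\qquad R_a+R_b\le\Gamma. \tag{3}$$

The functions $A$ and $B$ are bounded and nondecreasing, and they tend to $A(\infty)$ and $B(\infty)$ as $\delta\to\infty$. They are ranks in the linear model. In the Gaussian model they are given by log-determinants of linear estimation error covariances. No auxiliary variables are involved.

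**Theorem II.1.** *In the linear model, $\mathcal C=\mathcal R$.*

The proof uses two lemmas that hold in both models. The first selects the time shift of a layer.

**Lemma II.1.** *Let $g\ge0$ and $0\le x<x'$ satisfy $x'\le A(\infty)$ and $\Gamma-g-x\le B(\infty)$. Suppose that no value $A(\delta)$, $\delta\in\mathbb Z$, satisfies $x+g<A(\delta)<x'$. Then there is $\delta\in\mathbb Z$ with*
$$A(\delta)>x'-1,\qquad B(-\delta)>\Gamma-g-x-1.$$

*Proof.* Whenever $A(\delta-1)<x'$, the hypothesis gives $A(\delta-1)\le x+g$. Then (2) gives $B(-\delta)\ge\Gamma-g-x$.

Consider the set $\{\delta\in\mathbb Z:A(\delta)\ge x'\}$. If it has a least element, choose that element. If it is empty, choose $\delta$ so large that $A(\delta)>A(\infty)-1$. Otherwise it is all of $\mathbb Z$, and we choose $\delta$ so negative that $B(-\delta)>B(\infty)-1$. ∎

The second lemma is the converse. Let $c_l=0$ in the linear model and $c_l=m_l/2$ in the Gaussian model.

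**Lemma II.2.** *Every pair in $\mathcal C$ satisfies*
$$R_a\le A(\infty)+c_a,\qquad R_b\le B(\infty)+c_b,\qquad R_a+R_b\le\Gamma+c_a+c_b. \tag{4}$$
*The last two bounds remain valid if encoder $b$ also knows $W_a$.*

*Proof.* Fix a code and $\delta\in\mathbb Z\cup\{\pm\infty\}$. List the inputs as $x_1,\dots,x_{2n}$, keeping each encoder's inputs in temporal order and placing $X^b_j$ before $X^a_i$ exactly when $j\le i+\delta$.

Let $y=Y_{[n]}$ and $\omega_0=S^r_{[n]}$. Let $\omega_k$ be the CSI available to the encoder that produces $x_k$ at the time it does so. Given the message pair $w$, the input $x_k$ is a function of $\omega_{\le k}$.

Write $\bar p$ for the law of $(\omega,x,y)$ in the reference system. In the Gaussian model, delete each entry of $\omega$ that is a linear function of earlier entries, so that $\bar p$ has a positive density. In the linear model, define conditional laws arbitrarily on null events.

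With $x$ evaluated at the values prescribed by the code, define
$$P_w(\omega,y)=\bar p(\omega)\,\bar p(y|\omega,x),\qquad Q_w(\omega,y)=\bar p(\omega_0,y)\prod_{k=1}^{2n}\bar p(\omega_k|y,\omega_{<k},x_{<k}).$$
Here $P_w$ is the true law given $w$. Since $x_{<k}$ depends only on $\omega_{<k}$, we can integrate out $\omega_{2n},\dots,\omega_1$ in turn from $Q_w$. This shows that $Q_w$ is a probability law with marginal $\bar p(\omega_0,y)$ for every $w$. Hence
$$I(W_a,W_b;Y_{[n]},S^r_{[n]})\le\mathbb E\log\frac{P_W}{Q_W}. \tag{5}$$

Expand $\bar p(\omega,x,y)$ by the chain rule in the order $(\omega,x,y)$, and again in the order $(\omega_0,y,\omega_1,x_1,\omega_2,x_2,\dots)$. On the support of $P_w$, comparing the two expansions gives
$$\frac{P_w}{Q_w}=\prod_{k=1}^{2n}\frac{\bar p(x_k|y,\omega_{\le k},x_{<k})}{\bar p(x_k)}. \tag{6}$$

Let $I_k$ be the reference mutual information between $x_k$ and $(y,\omega_{\le k},x_{<k})$. In the linear model, the conditional law in (6) is uniform on a coset, and the $k$th factor equals $q^{I_k}$. In the Gaussian model, the conditional density is at most $(2\pi)^{-m_l/2}e^{I_k}$. The $k$th factor is therefore at most $\exp(I_k+\|x_k\|^2/2)$.

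If $x_k=X^a_i$, its conditioning variables belong to $\mathcal D\cup\mathcal P^a_i\cup\mathcal Q^b_{i+\delta}$, so $I_k\le A(\delta)$. Similarly, $I_k\le B(-\delta-1)$ for inputs of $b$. Thus (5) is at most
$$n\,[A(\delta)+B(-\delta-1)+c_a+c_b].$$
Fano's inequality gives the sum-rate bound.

To bound $R_b$, reveal $W_a$ and $S^a_{[n]}$ to the decoder, which can then subtract $H_aX^a_t$. For each value of $W_a$, repeat the argument with this reduced output, with $\omega_0=(S^r_{[n]},S^a_{[n]})$, and with only the inputs of $b$ in the list. Now $I_k\le B(\infty)$, and averaging over $W_a$ gives the bound. The bound on $R_a$ is symmetric. The arguments for $R_b$ and for the sum rate allow $X^b_t$ to depend on $W_a$. ∎

*Proof of Theorem II.1.* Lemma II.2 gives $\mathcal C\subseteq\mathcal R$. For achievability, note that $A$, $B$ and $\Gamma$ take integer values. Put
$$\alpha=(\Gamma-B(\infty))^+,\qquad \beta=\min\{\Gamma,A(\infty)\}.$$
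The terms $\delta=\pm\infty$ in (2) give $\alpha\le A(-\infty)$ and $\Gamma-\beta\le B(-\infty)$. In particular, $\alpha\le\beta$.

***Code Construction.*** We use layers $k=1,\dots,\Gamma$. Layers $k\le\alpha$ belong to $a$ alone, layers $k>\beta$ belong to $b$ alone, and the rest are shared. For a shared layer, Lemma II.1 with $(g,x,x')=(0,k-1,k)$ gives a shift $\delta_k$ with
$$A(\delta_k)\ge k,\qquad B(-\delta_k)\ge\Gamma-k+1.$$
For a private layer, set $\delta_k=0$.

Let $V_k$ be the space of pairs of row vectors $(M^a,M^b)$ for which $M^a\bar X^a_0+M^b\bar X^b_{\delta_k}$ is a linear function of finitely many members of $\mathcal D\cup\mathcal P^a_0\cup\mathcal P^b_{\delta_k}$. For a private layer, omit the other encoder's set $\mathcal P$ and require its row vector to be zero.

The mutual information between a uniform vector and linear observations equals the dimension of the space of its linear functionals that the observations determine. Hence the first projection of $V_k$ has dimension at least $k$ for $k\le\beta$. Its second projection has dimension at least $\Gamma-k+1$ for $k>\alpha$.

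Choosing greedily in increasing order of $k$, we find $v_k\in V_k$ whose first components, for $k\le\beta$, are linearly independent. Choosing in decreasing order, we find $v'_k\in V_k$ whose second components, for $k>\alpha$, are linearly independent.

We need both properties at once. For the combinations $s_kv_k+s'_kv'_k$, each property is implied by the nonvanishing of a suitable minor. The product of these two minors is a nonzero polynomial, homogeneous of degree at most two in each pair $(s_k,s'_k)$. A nonzero binary form of degree at most two over an integral domain vanishes at no more than two points of the projective line. That line has $q+1\ge3$ points. We can therefore fix the pairs one at a time while keeping the polynomial nonzero. Call the resulting elements $(M^a_k,M^b_k)\in V_k$.

By the definition of $V_k$ and stationarity,
$$D^r_{k,t}=\big(M^a_kX^a_t+D^a_{k,t}\big)+\big(M^b_kX^b_{t+\delta_k}+D^b_{k,t+\delta_k}\big). \tag{7}$$
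Here $D^r_{k,t}$ is a finite-window linear function of the decoder's observations. The term $D^l_{k,t}$ is a finite-window linear function of what encoder $l$ knows before transmitting at time $t$. The reference inputs have full support and are independent of the states, so (7) holds for arbitrary inputs.

***Encoding.*** At time $t$, encoder $l$ chooses $X^l_t$ so that $M^l_kX^l_t+D^l_{k,t}$ equals a prescribed symbol $\tau^l_{k,t}$ in each of its layers. This is possible because its row vectors are independent. The $O(1)$ times at which some window leaves $\{1,\dots,n\}$ carry no data.

***Decoding.*** By (7), the decoder reads $\tau^a_{k,t}+\tau^b_{k,t+\delta_k}$ without error. Each channel use thus provides $\alpha$ symbols for $a$, $\Gamma-\beta$ symbols for $b$, and $\beta-\alpha$ symbols that either user can take while the other sets its $\tau$ to zero. Dividing the shared symbols achieves
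$$R_a\le\beta,\qquad R_b\le\Gamma-\alpha,\qquad R_a+R_b\le\Gamma,$$
which is $\mathcal R$. ∎

## III. Asymmetric Noisy CSI with Memory and Delays: Gaussian Channels

We call the state process *Gauss–Markov of order $\nu$* if
$$(S_t,S^a_t,S^b_t,S^r_t)=C\xi_t+\zeta_t.$$
Here $\{\xi_t\}$ is a stationary ergodic Gaussian Markov chain in $\mathbb R^\nu$, and $\{\zeta_t\}$ is an independent i.i.d. Gaussian sequence. The matrix $C$ and the covariance of $\zeta_t$ are arbitrary.

**Theorem III.1.** *In the Gaussian model, every pair in $\mathcal C$ satisfies*
$$R_a\le A(\infty)+\frac{m_a}2,\qquad R_b\le B(\infty)+\frac{m_b}2,\qquad R_a+R_b\le\Gamma+\frac m2.$$
*Conversely, if $(R_a,R_b)\in\mathcal R$, then $\big((R_a-\Delta)^+,(R_b-\Delta)^+\big)\in\mathcal C$. For all delays one may take:*

1. *$\Delta=42m$ if the state process is i.i.d.;*
2. *$\Delta=100m(14\nu+1)$ if it is Gauss–Markov of order $\nu$;*
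3. *$\Delta=21m+2\sqrt{7m\Gamma}$ for every stationary ergodic state process.*

Over the reals, each layer costs a bounded number of nats. We therefore use a few thick layers.

**Definition III.1.** A *layering* consists of points $0=x_0\le x_1\le\dots\le x_K=R$, with $K\ge2$, and finite families of variables $\mathcal O_k$ as follows.

- Layer $1$ belongs to $a$ alone, with $\delta_1=0$ and $\mathcal O_1\subset\mathcal D\cup\mathcal P^a_0$.
- Layer $K$ belongs to $b$ alone, with $\delta_K=0$ and $\mathcal O_K\subset\mathcal D\cup\mathcal P^b_0$.
- Every other layer is shared, with $\delta_k\in\mathbb Z$ and $\mathcal O_k\subset\mathcal D\cup\mathcal P^a_0\cup\mathcal P^b_{\delta_k}$.

Let $A_k=I(\bar X^a_0;\mathcal O_k,\bar X^b_{\delta_k})$ and $B_k=I(\bar X^b_{\delta_k};\mathcal O_k,\bar X^a_0)$, omitting the other encoder's input in a private layer. We require
$$A_k>x_k-1\quad(k<K),\qquad B_k>R-x_{k-1}-1\quad(k>1). \tag{8}$$

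**Lemma III.1.** *Given a layering, suppose that $R_a\le x_{K-1}$, $R_b\le R-x_1$ and $R_a+R_b\le R$. Then $\big((R_a-7mK)^+,(R_b-7mK)^+\big)\in\mathcal C$.*

The proof is in Appendix A. The next lemma limits the number of substantial increases of $A$, however large its total increase. It is proved in Appendix B.

**Lemma III.2.** *If the state process is Gauss–Markov of order $\nu$, then for all delays*
$$\sum_{\delta\in\mathbb Z}\Big(1-e^{-2[A(\delta)-A(\delta-1)]}\Big)\le80\nu+4. \tag{9}$$

*Proof of Theorem III.1.* The outer bound is Lemma II.2. For $g>0$, let $J(g)$ be the number of distinct points $g\lfloor A(\delta)/g\rfloor$, $\delta\in\mathbb Z$, that lie in $(0,\Gamma)$. We first show that the inner bound holds with
$$\Delta=g+7m\,(J(g)+3). \tag{10}$$

This is trivial if $\Gamma\le g$. Otherwise put
$$R=\Gamma-g,\qquad \alpha=(R-B(\infty))^+,\qquad \beta=\min\{R,A(\infty)\}.$$
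As before, $\alpha\le A(-\infty)$, $R-\beta\le B(-\infty)$ and $\alpha\le\beta$. Take $[0,\alpha]$ and $[\beta,R]$ as the private layers. If $\alpha<\beta$, form the shared layers by cutting $[\alpha,\beta]$ at the interior points counted by $J(g)$. Then $K\le J(g)+3$.

In a shared layer $[x,x']$, no value $A(\delta)$ satisfies $x+g<A(\delta)<x'$, since $g\lfloor A(\delta)/g\rfloor$ would then be a cut point in $(x,x')$. Lemma II.1 supplies a shift for this layer. Its inequalities are strict, so (8) holds for sufficiently large finite families $\mathcal O_k$. The same is true for the private layers. Applying Lemma III.1 to $(R_a-g,R_b-g)$ proves (10).

It remains to bound $J(g)$.

1. For i.i.d. states, only variables with time index $0$ affect $A(\delta)$. As $\delta$ grows, this family changes only when $\bar X^b_0$ or $S^b_0$ enters it. Thus $J(g)\le3$, and we let $g\to0$.

2. Take $g=1$, and choose $\delta_1<\dots<\delta_J$, with $J=J(1)$, at which $\lfloor A\rfloor$ takes distinct values. Then $A(\delta_{s+2})-A(\delta_s)>1$. The function $1-e^{-2x}$ is subadditive, so each of at least $(J-2)/2$ disjoint ranges of $\delta$ contributes more than $1-e^{-2}$ to (9). Hence $J\le186\nu+11$, and (10) is at most $100m(14\nu+1)$.

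3. In general $J(g)\le\Gamma/g$. The case $\Gamma=0$ is trivial, and otherwise we take $g=\sqrt{7m\Gamma}$. ∎

### A. Memoryless States: Causal and Non-Causal Cases

In this subsection, information quantities refer to one use of the reference system, and we omit the bars.

**Corollary III.1.** *Let the state process be i.i.d. and let $d_a,d_b\le0$. Put*
$$C_a=I(X^a;Y|X^b,S^a,S^b,S^r),\qquad C_b=I(X^b;Y|X^a,S^a,S^b,S^r).$$
*In both models, $\mathcal R$ is given by $R_a\le C_a$, $R_b\le C_b$ and*
$$R_a+R_b\le\min\big\{C_a+I(X^b;Y|S^b,S^r),\;C_b+I(X^a;Y|S^a,S^r)\big\}. \tag{11}$$
*Codes in which $X^l_t$ depends only on $(W_l,S^l_t)$ achieve $\mathcal R$ in the linear model. They achieve it to within $21m$ nats per user in the Gaussian model.*

*Proof.* For $\delta\ge0$ we have $A(\delta)=C_a$ and $B(\delta)=C_b$. The infimum in (2) is therefore attained at $\delta=\infty$ or $\delta=-\infty$, which gives (11).

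Every shared layer can use the shift $0$, and every layer can use only variables with time index $0$. Then $D^l_{k,t}$ depends only on $S^l_t$, both in (7) and in Appendix A. In the Gaussian model we can take $R=\Gamma$ and one shared layer, so $K\le3$. ∎

**Remark III.1.** The codes in Corollary III.1 are Shannon-strategy codes, as in the inner bound of [9]. For linear channels they are optimal on the whole region, and neither past nor future states enlarge it.

**Remark III.2.** For i.i.d. states and $d_a,d_b\ge1$, the region (3) becomes
$$R_a\le I(X^a;Y|X^b,S^b,S^r),\quad R_b\le I(X^b;Y|X^a,S^a,S^r),\quad R_a+R_b\le I(X^a,X^b;Y|S^r).$$
Delayed CSI at one encoder thus affects only the other user's individual constraint.

## IV. Cooperative MAC with Noisy CSI

Suppose now that $W_a$ is a common message known to both encoders, while $W_b$ remains private. Let $\mathcal C_C$ be the capacity region, and let $\mathcal R_C$ consist of the nonnegative pairs with
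$$R_b\le B(\infty),\qquad R_a+R_b\le\Gamma.$$

**Theorem IV.1.** *In the linear model, $\mathcal C_C=\mathcal R_C$. In the Gaussian model, every pair in $\mathcal C_C$ satisfies $R_b\le B(\infty)+m_b/2$ and $R_a+R_b\le\Gamma+m/2$. Conversely, if $(R_a,R_b)\in\mathcal R_C$, then $\big((R_a-2\Delta)^+,(R_b-\Delta)^+\big)\in\mathcal C_C$, with $\Delta$ as in Theorem III.1.*

*Proof.* The converse is part of Lemma II.2. For achievability, put $R'_b=\min\{B(\infty),\Gamma\}$ and $R'_a=\Gamma-R'_b$, and take $\Delta=0$ in the linear model. Then $(R'_a,R'_b)\in\mathcal R$, so $\big((R'_a-\Delta)^+,(R'_b-\Delta)^+\big)$ is achievable without cooperation.

Since $R_b\le R'_b$, encoder $b$ can keep rate $(R_b-\Delta)^+$ for $W_b$ and use the rest of its rate for part of $W_a$. The common rate is then at least $\Gamma-2\Delta-R_b\ge R_a-2\Delta$. ∎

**Remark IV.1.** The two cooperative problems posed in [9] correspond to $d_a=d_b=0$ and to $d_a\ge1$, $d_b=-\infty$.

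## V. Examples

### A. Scalar Gaussian MAC with Noisy Observations

Let $Y=\sqrt{P_a}X^a+\sqrt{P_b}X^b+S+Z$, with i.i.d. states, $d_a,d_b\le0$ and no CSI at the decoder. Put
$$v_l=1+\operatorname{Var}(S|S^l),\qquad v=1+\operatorname{Var}(S|S^a,S^b),\qquad c(x)=\tfrac12\log(1+x).$$
Corollary III.1 gives $C_l=c(P_l/v)$ and
$$\Gamma=\min\left\{c\Big(\frac{P_a}{v}\Big)+c\Big(\frac{P_b}{v_b+P_a}\Big),\;c\Big(\frac{P_b}{v}\Big)+c\Big(\frac{P_a}{v_a+P_b}\Big)\right\}.$$
If both encoders know $S$, this is the interference-free value $c(P_a+P_b)$. If $v=1$ and $v_a,v_b\to\infty$, it becomes the bottleneck $c(\min\{P_a,P_b\})$ of [12]. The formula approximates the sum-rate capacity uniformly over all jointly Gaussian observations.

### B. Look-Ahead at One Encoder Offsets Delay at the Other

Over $\mathbb F_q$, let
$$Y_t=(X^a_t+S^b_t,\;X^b_t+S^a_t),$$
with independent i.i.d. uniform states, finite delays and no CSI at the decoder. Then $A(\delta)=1_{\{\delta\ge d_b\}}$ and $B(\delta)=1_{\{\delta\ge d_a\}}$. By Theorem II.1, the sum-rate capacity is $1$ if $d_a+d_b\le0$, and $0$ otherwise.

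In the first case, the decoder adds the first output at time $t$ to the second output at time $t+d_b$. For $(d_a,d_b)=(-5,6)$, the only shift that proves the capacity is zero is $\delta=5$. The infimum over shifts in (2) is therefore needed even for memoryless states.

### C. Three Encoders

Let $Y=U_1+U_2+U_3\in\mathbb F_q^3$. With indices modulo $3$, the vector $U_k$ has entries $0$, $X_k$ and $X_k+S_k$ in coordinates $k$, $k+1$ and $k+2$. The states are independent, i.i.d. and uniform, and encoder $k$ knows $S_k$ non-causally.

Consider any ordering of the inputs in the reference system. Among the three inputs of a given time, the second and the third are each determined by the output, the earlier inputs and the CSI revealed so far. Every sum-rate bound of the type in Lemma II.2 is therefore at least $2$.

Now fix a code, and let $U_k$ denote the whole length-$n$ sequence. Given the messages $W$, the sequences $U_k$ are independent and $H(U_k|W)=n$. Some coordinate $r\ne1$ of $U_1$ thus has conditional entropy at least $n/2$. Coordinate $r$ of the output, $Y^{(r)}$, does not involve $U_r$. Hence
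$$H(Y_{[n]}|W)\ge H(Y^{(r)}_{[n]}|W)+H(U_r|W)\ge\frac{3n}2.$$
The sum-rate capacity is at most $3/2$, so the ordering bound is not tight for three encoders.

## VI. Conclusion and Remarks

For two encoders and an additive state, the information structure enters the capacity region through the two monotone functions $A$ and $B$. The resulting pentagon is exact for finite-field linear systems. It is accurate to within a constant for Gaussian systems with Gauss–Markov states of bounded order, for all correlations and delays.

Three questions remain. We do not know whether the Gaussian gap can be made independent of the memory of the state. The constants can probably be reduced considerably. Finally, the example in Section V-C shows that three encoders require a further converse argument.

## Appendix A: Proof of Lemma III.1

***Layer Statistics.*** Fix a layer. Let $\theta$ consist of the current inputs of its participants, so that $\theta=(\bar X^a_0,\bar X^b_{\delta_k})$ in a shared layer. Stack $\mathcal O_k$ into a vector $O=G\theta+\Omega$. Here $\Omega$ is a fixed linear function of the states, the noise and the other inputs.

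Remove linearly redundant CSI entries. Each output entry has its own noise component, so $\Lambda=\operatorname{Cov}(\Omega)$ is then nonsingular. Let $\Pi$ have $m$ rows, consisting of an orthonormal basis of the range of $\Lambda^{-1/2}G$ padded with zero rows. Put
$$[M^a_k\;M^b_k]=\Pi\Lambda^{-1/2}G,\qquad N_{k,0}=\Pi\Lambda^{-1/2}\Omega.$$
Split $\Pi\Lambda^{-1/2}O$ according to which terminal holds each entry of $O$. Shifting in time gives
$$D^r_{k,t}=M^a_kX^a_t+D^a_{k,t}+M^b_kX^b_{t+\delta_k}+D^b_{k,t+\delta_k}+N_{k,t}. \tag{12}$$
The terms $D^r$, $D^a$ and $D^b$ are available to the same terminals as in (7), and the terms of a non-participant are absent.

Identity (12) follows algebraically from (1), so it holds for arbitrary inputs. In the reference system, $\operatorname{Cov}(N_{k,t})\preceq I$ and
$$A_k=\tfrac12\log\det\big(I+(M^a_k)^TM^a_k\big),\qquad B_k=\tfrac12\log\det\big(I+(M^b_k)^TM^b_k\big). \tag{13}$$

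***Choice of Homomorphisms.*** Let $\ell_k=x_k-x_{k-1}$. Discard the layers with $\ell_k\le7m$, and put $L_k=e^{\ell_k-m-3}>1$ for the others. Let $\lfloor\cdot\rceil$ denote coordinatewise rounding to the nearest integer, with ties toward zero. For independent uniform $\rho_k\in\mathbb T^m$, define
$$h_k(z)=\langle\rho_k,z\rangle\bmod1,\qquad z\in\mathbb Z^m.$$

Consider encoder $a$. Let $X'\sim\mathcal N(0,I/4)$, and let the variables $u_k$ be independent of each other and of $X'$, with $u_k$ uniform on $[-1/(2L_k),1/(2L_k)]$. Let $f_a$ be the density of the torus-valued vector
$$\Phi(X',u)=\big(h_k(\lfloor M^a_kX'\rceil)+u_k\big)_k,$$
indexed by the retained layers of $a$. Define $f_b$ similarly.

Let $X''$ be an independent copy of $X'$, and set $z_k=\lfloor M^a_kX'\rceil-\lfloor M^a_kX''\rceil$. Then
$$\|f_a\|_2^2=\mathbb E\prod_k\lambda_k(h_k(z_k)),$$
where $\lambda_k$ is the density on $\mathbb T$ of the difference of two independent copies of $u_k$. We have $\lambda_k(0)=L_k$. For $z\ne0$, the value $h_k(z)$ is uniform over the choice of $\rho_k$. Considering the largest $k$ with $z_k=0$ gives
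$$\mathbb E_\rho\|f_a-1\|_2^2=\mathbb E\prod_kL_k^{1_{\{z_k=0\}}}-1\le\sum_kP(z_k=0)\prod_{j\le k}L_j. \tag{14}$$

The event $z_k=0$ implies $\|M^a_k(X'-X'')\|^2\le m$. Since $X'-X''\sim\mathcal N(0,I/2)$, (13) yields
$$P(z_k=0)\le e^m\,\mathbb Ee^{-\|M^a_k(X'-X'')\|^2}=e^{m-A_k}.$$
If $k$ is the $s$th retained layer of $a$, then $\prod_{j\le k}L_j\le e^{x_k-s(m+3)}$. By (8) and $m\ge2$, the right side of (14) is at most
$$\sum_{s\ge1}e^{m+1-s(m+3)}\le\frac{e^{-2}}{1-e^{-5}}<0.14.$$

The same bound holds for $b$, with its layers taken in decreasing order. We may therefore fix the $\rho_k$ so that $\|f_l-1\|_2^2\le0.28$ for both encoders. By the Cauchy–Schwarz inequality,
$$f_l*f_l=1+(f_l-1)*(f_l-1)\ge0.72\quad\text{everywhere}. \tag{15}$$

***Codebook Generation.*** For every message $w_l$, time $t$ and retained layer $k$ of encoder $l$, draw $\tau^l_{k,t}(w_l)$ independently and uniformly from $\mathbb T$.

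***Encoding.*** At time $t$, encoder $l$ forms the target
$$\sigma=\big(\tau^l_{k,t}(W_l)-h_k(\lfloor D^l_{k,t}\rceil)\big)_k,$$
taking $D^l_{k,t}=0$ when its window leaves the block. It draws $(X',u,X'',u')$ from the law of two independent copies of $(X',u)$ conditioned on
$$\Phi(X',u)+\Phi(X'',u')=\sigma,$$
and sends $X^l_t=X'+X''$. The independent seeds used for these draws are part of the random code.

Over the random code, each target is uniform given the states, the noise, the other encoder's randomness and the encoder's own past. Hence each input sequence is i.i.d., and the two sequences are independent of each other and of the states and noise.

For a uniform target, the law of $(X',u,X'',u')$ has density $1/(f_l*f_l)(\sigma)\le1/0.72$ relative to the unconditioned law. This density is invariant under a change of all signs. Therefore
$$\mathbb EX^l_t=0,\qquad \operatorname{Cov}(X^l_t)\preceq\frac{0.5}{0.72}\,I\preceq0.7\,I. \tag{16}$$
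It follows that $N_{k,t}$ still has mean zero and covariance at most $I$ under the actual inputs.

***Decoding.*** The decoder uses the $n'=n-O(1)$ times for which all windows lie in the block. Let $e_{k,t}\in\mathbb Z^m$ be $\lfloor D^r_{k,t}\rceil$ minus the sum, over the participants $l$, of
$$\lfloor D^l\rceil+\lfloor M^l_kX'\rceil+\lfloor M^l_kX''\rceil,$$
each evaluated at the time appearing in (12). At most seven roundings are involved, so $\|e_{k,t}-N_{k,t}\|_\infty\le7/2$. Since $h_k$ is a homomorphism,
$$h_k(\lfloor D^r_{k,t}\rceil)=\tau^a_{k,t}+\tau^b_{k,t+\delta_k}+h_k(e_{k,t})+v_{k,t},\qquad |v_{k,t}|\le2/L_k. \tag{17}$$

Let $\mathcal N_k\subset\mathbb T^{n'}$ be the set of sequences $(h_k(e_t)+v_t)_t$ with $e_t\in\mathbb Z^m$, $\sum_t\|e_t\|_1\le5mn'$ and $|v_t|\le2/L_k$. For each candidate message pair, the decoder subtracts its codewords from the left side of (17). It declares the unique pair for which the result lies in $\mathcal N_k$ in every retained layer.

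***Error Analysis.*** The variable $N_{k,t}$ is a finite-window function of an ergodic process and an independent i.i.d. process, and $\mathbb E\|N_{k,t}\|_1\le m$. Also $\|e_{k,t}\|_1\le\|N_{k,t}\|_1+3.5m$. By the ergodic theorem, the true pair passes the test with probability tending to one.

The number of $z\in\mathbb Z^p$ with $\|z\|_1\le5p$ is at most
$$(5/4)^{5p}\Big(\sum_{j\in\mathbb Z}(4/5)^{|j|}\Big)^p\le28^p.$$
Thus $\mathcal N_k$ has Haar measure at most
$$\big(28^m\cdot4/L_k\big)^{n'}\le e^{-n'(\ell_k-7m)},$$
because $m+3+\log4+m\log28<7m$ for $m\ge2$.

The codeword of an incorrect message is uniform and independent of the received data. The union bound over pairs with only $w_a$ wrong, only $w_b$ wrong, or both wrong therefore tends to zero if the code rates satisfy, respectively,
$$r_a<x_{K-1}-7mK,\qquad r_b<R-x_1-7mK,\qquad r_a+r_b<R-7mK.$$
If a user has a single message, the events in which its message is wrong do not occur.

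By (16) and the law of large numbers, each empirical power converges in $L^1$ to a constant at most $0.7m_l$. Its conditional expectation given the code converges in $L^1$ to the same constant. Hence there are deterministic codes that meet both power constraints and have vanishing error probability. Taking the closure proves the lemma. ∎

## Appendix B: Proof of Lemma III.2

***Reduction to finite dimensions.*** Add independent white Gaussian noise of variance $\epsilon$ to every entry of the three CSI processes, and keep only variables with time index in $[-T,T]$. Let $A_{i,j}$ denote $I(\bar X^a_i;\mathcal D,\mathcal P^a_i,\mathcal Q^b_j)$ in this modified system.

By data processing and lower semicontinuity of mutual information, $A_{i,j}\to A(j-i)$ as $\epsilon\to0$ and then $T\to\infty$. It suffices to bound any finite part of (9) in the modified system. For each $\delta$ we may use any fixed pair $(i,j)$ with $j-i=\delta$.

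Put
$$\mathcal F_{i,j}=\mathcal D\cup\mathcal Q^a_i\cup\mathcal Q^b_j,\qquad a_i=(\bar X^a_i,S^a_{i-d_a}),\qquad b_j=(\bar X^b_j,S^b_{j-d_b}).$$
Omit the CSI entry of $a_i$ or $b_j$ when the corresponding delay is $-\infty$. The chain rule gives
$$A_{i,j}-A_{i,j-1}\le\kappa_{i,j}:=I(a_i;b_j|\mathcal F_{i-1,j-1}). \tag{18}$$

***Separation by the Markov state.*** An entry of $a_i$ and an entry of $b_j$ can have the same time index only if
$$j-i\in\{0,\,d_b,\,-d_a,\,d_b-d_a\},$$
where expressions involving an infinite delay are omitted. These values contribute at most $4$ to (9). They divide the remaining integers into at most five intervals, and splitting by parity gives at most ten progressions of step two. We show that any finite stretch of one progression contributes at most $8\nu$.

Represent the stretch by the pairs $(i,j)=(i_0-s,j_0+s)$, $0\le s\le L$. As $s$ grows, the time indices in $a_i$ move left and those in $b_j$ move right. No difference between an $a$-index and a $b$-index vanishes or changes sign. Hence the set $E$ of times swept by the $a$-indices is disjoint from the set swept by the $b$-indices.

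The set $E$ is a union of at most two intervals. Let $\theta$ consist of the vectors $\xi_t$ at their endpoints, with redundant coordinates removed. Its dimension $p$ is at most $4\nu$. Given $\theta$, the variables with times in $E$ are independent of those with times outside $E$. If $p=0$, then $\kappa_{i,j}=0$, so assume $p\ge1$.

For $i_0-L-1\le i\le i_0$ and $j_0-1\le j\le j_0+L$, the part of $\mathcal F_{i,j}$ inside $E$ depends only on $i$, and the part outside depends only on $j$. Gaussian precision matrices add under conditional independence, so
$$\operatorname{Cov}(\theta|\mathcal F_{i,j})^{-1}=U_i+V_j.$$
Here $U_i\succ0$ is the precision given the inside part, and $V_j\succeq0$ is the contribution of the outside part. Both are nondecreasing. They are finite because the white component of the observations has nonsingular covariance.

***A telescoping bound.*** Define
$$\Psi(i,j)=\operatorname{tr}\big[U_i(U_i+V_j)^{-1}\big]\in[0,p].$$
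This quantity is invariant under a change of basis for $\theta$. At a given pair $(i,j)$, choose the basis so that $U:=U_{i-1}$ and $V:=V_{j-1}$ satisfy $U+V=I$. Put
$$P=U_i-U,\quad Q=V_j-V,\quad \tilde P=P(I+P)^{-1},\quad \tilde Q=Q(I+Q)^{-1}.$$

Conditional independence gives
$$\kappa_{i,j}=I(a_i;\theta|\mathcal F_{i-1,j-1})-I(a_i;\theta|\mathcal F_{i-1,j}).$$
Therefore
$$e^{-2\kappa_{i,j}}=\frac{\det(I+P+Q)}{\det(I+P)\det(I+Q)}=\det(I-\tilde P\tilde Q).$$
The eigenvalues of $\tilde P\tilde Q$ lie in $[0,1)$, so
$$1-e^{-2\kappa_{i,j}}\le\operatorname{tr}(\tilde P\tilde Q)=\|\tilde P^{1/2}(V+U)\tilde Q^{1/2}\|_F^2.$$
The matrices $U,V,\tilde P,\tilde Q$ are positive semidefinite contractions. The triangle inequality therefore gives
$$1-e^{-2\kappa_{i,j}}\le\big(\|\tilde P^{1/2}V^{1/2}\|_F+\|U^{1/2}\tilde Q^{1/2}\|_F\big)^2\le2\operatorname{tr}(V\tilde P)+2\operatorname{tr}(U\tilde Q).$$

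Direct calculation shows that
$$\Psi(i,j-1)=\operatorname{tr}U+\operatorname{tr}(V\tilde P),\qquad \Psi(i-1,j)=\operatorname{tr}U-\operatorname{tr}(U\tilde Q).$$
Hence
$$1-e^{-2\kappa_{i,j}}\le2\big[\Psi(i,j-1)-\Psi(i-1,j)\big].$$
Along $(i_0-s,j_0+s)$, the right side telescopes to at most $2p\le8\nu$. Adding the ten progressions and the four exceptional values, and using (18), proves (9). ∎

## References

[1] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, 1958.

[2] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, 1980.

[3] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.

[4] U. Erez, S. Shamai and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory*, 2005.

[5] A. Das and P. Narayan, "Capacities of time-varying multiple-access channels with side information," *IEEE Trans. Inf. Theory*, 2002.

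[6] S. A. Jafar, "Capacity with causal and noncausal side information: A unified view," *IEEE Trans. Inf. Theory*, 2006.

[7] G. Como and S. Yüksel, "On the capacity of memoryless finite-state multiple-access channels with asymmetric state information at the encoders," *IEEE Trans. Inf. Theory*, 2011.

[8] U. Basher, A. Shirazi and H. H. Permuter, "Capacity region of finite state multiple-access channels with delayed state information at the transmitters," *IEEE Trans. Inf. Theory*, 2012.

[9] N. Şen, F. Alajaji, S. Yüksel and G. Como, "On the multiple access channel with asymmetric noisy state information at the encoders," arXiv preprint, January 2012.

[10] A. Lapidoth and Y. Steinberg, "The multiple-access channel with causal side information: Double state," *IEEE Trans. Inf. Theory*, 2013.

[11] M. Li, O. Simeone and A. Yener, "Multiple access channels with states causally known at transmitters," *IEEE Trans. Inf. Theory*, 2013.

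[12] T. Philosof, R. Zamir, U. Erez and A. Khisti, "Lattice strategies for the dirty multiple access channel," *IEEE Trans. Inf. Theory*, 2011; arXiv:0904.1892.

[13] I.-H. Wang, "Approximate capacity of the dirty multiple-access channel with partial state information at the encoders," *IEEE Trans. Inf. Theory*, 2012; see also arXiv:1011.3588.

[14] A. Khina, Y. Kochman and U. Erez, "The dirty MIMO multiple-access channel," arXiv:1510.08018.

[15] W. Yang, Y. Liang, S. Shamai and H. V. Poor, "State-dependent Gaussian multiple access channels: New outer bounds and capacity results," arXiv:1705.01640.

[16] E. Bahmani and G. A. Hodtani, "Achievable rate regions for the dirty multiple access channel with partial side information at the transmitters," arXiv:1205.5979.

[17] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[18] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

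[19] R. Impagliazzo, L. A. Levin and M. Luby, "Pseudo-random generation from one-way functions," *Proc. ACM STOC*, 1989.
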